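# Topological complexity of higher Klein bottles, nilmanifolds and aspherical 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the topological complexity of every closed aspherical 3-manifold, every compact nilmanifold, and every closed flat manifold with holonomy of prime order. In particular, the $n$-dimensional Klein bottle, and its connected sum with any closed $n$-manifold, has topological complexity $2n$. For $n=2$ this is the theorem of Dranishnikov and Cohen–Vandembroucq on non-orientable surfaces.

## 1. Introduction

We use reduced topological complexity, so $\mathrm{TC}(M)\le 2\dim M$. Manifolds are connected and smooth.

### Previous results

Dranishnikov [D1] proved that the non-orientable surface $N_g$ has $\mathrm{TC}(N_g)=4$ for $g\ge4$, while the cofibre $C_\Delta(N_g)$ of the diagonal has category 3. Cohen and Vandembroucq [CV1] extended the first equality to all $g\geq 2$. They later proved that $\operatorname{cat}C_\Delta(M)<2\dim M$ for every closed non-orientable $M$ [CV2]. In higher dimensions, the best results we know for the manifolds studied here are these.

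* Davis's Klein bottle $K_n$ is the mapping torus of $-\mathrm{id}$ on $T^{n-1}$. It satisfies $n+2\le \mathrm{TC}(K_n)\le 2n$ for $n\ge3$ [Da]. The exact value is stated as open in [DR]. See also the remark below.
* A compact $n$-dimensional nilmanifold whose fundamental group has centre $Z$ satisfies $\mathrm{TC}\le 2n-\operatorname{rank}Z$ (Grant [Gr]).
* Closed hyperbolic 3-manifolds have $\mathrm{TC}=6$ (Dranishnikov [D2]). Oriented circle bundles over orientable hyperbolic surfaces have $\mathrm{TC}=5$ (Neofytidis [Ne]). Mescher [Me] and Daundkar–Santhanam–Thandar [DST] give lower bounds 4 or 5 for further families. The latter obtain the exact value 5 for some Seifert manifolds under a finiteness hypothesis.

### New results

**Theorem A.** *Let $M$ be a closed flat $n$-manifold with holonomy of prime order. Then*
$$\mathrm{TC}(M)=2n-b_1(M)+\delta,$$
*where $\delta=1$ if $H_1(M;\mathbb Z)$ has torsion and $\delta=0$ otherwise. In particular $\mathrm{TC}(K_n)=2n$ for all $n\ge2$. Moreover, $\mathrm{TC}(K_n\#N)=2n$ for every closed $n$-manifold $N$.*

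The surfaces $K_2\#N$ are exactly the $N_g$ with $g\geq2$. By [CV2], every non-orientable $K_n\#N$ has $\operatorname{cat}C_\Delta<\mathrm{TC}$, as in [D1].

**Theorem B.** *A compact $n$-dimensional nilmanifold whose fundamental group has centre $Z$ has $\mathrm{TC}=2n-\operatorname{rank}Z$.*

There are four non-orientable closed flat 3-manifolds [Wo]. They are $B_1=K_2\times S^1$, the mapping torus $B_2$ of the coordinate swap of $T^2$, the manifold $B_3$ with $H_1=\mathbb Z\oplus(\mathbb Z/2)^2$, and the manifold $B_4$ with $H_1=\mathbb Z\oplus\mathbb Z/4$. Consider the following condition on a group.

> **(R)** The centre is infinite cyclic, generated by $h$, and for each prime $\ell$ any two $\ell$-th roots of $h$ are conjugate.

**Theorem C.** *Let $M$ be a closed aspherical 3-manifold, orientable or not. Then*
$$\mathrm{TC}(M)=\begin{cases}3&\text{if }M=T^3,\\ 4&\text{if }M=B_2,\\ 5&\text{if }M=B_1,\ M=B_4,\text{ or }\pi_1M\text{ satisfies (R)},\\ 6&\text{otherwise.}\end{cases}$$
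*In particular, an orientable $M\ne T^3$ has $\mathrm{TC}=5$ if it is Seifert fibred over an orientable base with pairwise coprime multiplicities, and $\mathrm{TC}=6$ otherwise.*

We use the equivariant description of TC from [FGLO]. The role of centralizers goes back to [FM, D2, Li], and dividing by the centre goes back to [Gr]. The main new tool is Lemma 2.5, which obtains lower bounds from the Thom class of an orbit that misses all translates of a diagonal.

**Remark on a conflicting claim.** Theorem 3.1 of the arXiv version of [DS] asserts upper bounds below $2n$ for $\mathrm{TC}(K_n)$ when $n\geq3$. This contradicts Theorem A. The method there requires a cover of $T^{n-1}\times T^{n-1}$ by fewer than $2n-1$ open sets that admit motion planners and are invariant under $(x,y)\mapsto(\pm x,\pm y)$.

No such cover exists. On such a set $U$ we have $\mathrm{pr}_1\simeq \mathrm{pr}_2$ and, by invariance, $\mathrm{pr}_1\simeq-\mathrm{pr}_2$. Since $H^1(U;\mathbb Z)$ is torsion-free, both projections are null-homotopic. So $U$ is contractible in $T^{2n-2}$, and at least $2n-1$ sets are needed.

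## 2. Tools

Let $M$ be a closed aspherical $n$-manifold. Its fundamental group $G$ is torsion-free. Write $Z$ for the centre, $C(c)$ for centralizers and $N(B)$ for normalizers. The group $\Gamma=G\times G$ acts on the set $G$ by $(g,g')c=gcg'^{-1}$. The kernel of this action is the diagonal copy $\Delta Z$ of $Z$. Put $\bar\Gamma=\Gamma/\Delta Z$.

For a set $X$, let $E(X)$ be the realization of the simplicial set with $k$-simplices $X^{k+1}$. It is contractible if $X\neq\emptyset$. Put $E=E(G)$. This is a $\bar\Gamma$-CW complex, and the fixed set of a subgroup $D$ is $E(G^D)$. Thus $E$ is a model for the classifying space used in [FGLO], and Theorem 3.3 of that paper says:

$$\mathrm{TC}(M)\le k\iff\text{there is a }\Gamma\text{-map }\tilde M\times\tilde M\to E^{(k)}.\tag{1}$$

**Lemma 2.1.** *Suppose $X$ is a contractible $d$-dimensional $\Gamma$-CW complex and each stabilizer fixes an element of the set $G$. Then $\mathrm{TC}(M)\le d$.*

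*Proof.* There is a $\Gamma$-map $\tilde M\times\tilde M\to X$. Each stabilizer has contractible fixed set in $E$, so there is a cellular $\Gamma$-map $X\to E$. Apply (1). ∎

Note that $(g,g')$ fixes an element of $G$ exactly when $g$ and $g'$ are conjugate.

Let $\Pi\le\bar\Gamma$ and let $A$ be a $\Pi$-module. We say that $u\in H^*(\Pi;A)$ *vanishes on* a $\Pi$-space $X$ if its image in the Borel cohomology $H^*_\Pi(X;A)$ is zero. It then vanishes on every $\Pi$-space that maps equivariantly to $X$. If $u,u'$ vanish on invariant subcomplexes $X,X'$, then $uu'$ vanishes on $X\cup X'$.

Let $\mathrm{Sing}_\Pi\subset E$ be the subcomplex of points with nontrivial stabilizer in $\Pi$. If $(g,g')$ fixes $a$, its fixed set in $G$ is $aC(g')$. Hence, if $\Pi$ lies in the image of $G\times H$ for some $H\le G$,
$$\mathrm{Sing}_\Pi\subset\bigcup_{a\in G,\ c\in H\setminus Z}E(aC(c)).\tag{2}$$

**Lemma 2.2.** *Let $u\in H^d(\Pi;A)$ vanish on $\mathrm{Sing}_\Pi$.*

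*(a) If $u$ pulls back nontrivially to the preimage $\tilde\Pi\le\Gamma$ of $\Pi$, then $\mathrm{TC}(M)\ge d$.*

*(b) Suppose $\Pi=\bar\Gamma$ and $f:X\to M$ is a map from a connected finite complex. If $u$ pulls back nontrivially to $X\times X$, then $\mathrm{TC}(X)\ge d$.*

*Proof.* The class $u$ lifts to $H^d_\Pi(E,\mathrm{Sing}_\Pi;A)$. The pair $(E^{(d-1)}\cup\mathrm{Sing}_\Pi,\mathrm{Sing}_\Pi)$ has only free cells, all of dimension less than $d$. So $u$ vanishes on $E^{(d-1)}$.

If $\mathrm{TC}(M)<d$, then by (1) the map $B\tilde\Pi\to B\Pi$ factors through the Borel construction of $E^{(d-1)}$. This proves (a).

For (b), put $\hat X=f^*\tilde M$. A motion planner on an open set $U\subset X\times X$ assigns to each $(x,y)\in\hat X\times\hat X$ over $U$ the element $a\in G$ such that the lifted path from $x$ ends at $ay$. This assignment is locally constant and $\Gamma$-equivariant. If $d$ such sets cover $X\times X$, a partition of unity gives a $\Gamma$-map $\hat X\times\hat X\to E^{(d-1)}$. We conclude as before. ∎

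**Corollary 2.3.** *Let $H\le G$ be the fundamental group of a closed aspherical $m$-manifold, with $H\cap Z=1$. Regard $\Pi=G\times H$ as a subgroup of $\bar\Gamma$. If some nonzero $u\in H^k(\Pi;A)$ vanishes on $\mathrm{Sing}_\Pi$, then $\mathrm{TC}(M)\ge n+m$.*

*Proof.* Let $\omega$ be the orientation character of $\Pi$. The Poincaré dual of $u$ is a nonzero element of $H_{n+m-k}(\Pi;A\otimes\mathbb Z^\omega)$. It pairs nontrivially with some cohomology class $u'$ with coefficients in $\mathrm{Hom}(A\otimes\mathbb Z^\omega,\mathbb Q/\mathbb Z)$. So $uu'$ is a nonzero class of degree $n+m$ that vanishes on $\mathrm{Sing}_\Pi$. Since $\tilde\Pi\to\Pi$ splits, Lemma 2.2 applies. ∎

For a conjugation-invariant set $\mathcal B$ of subgroups of $G$, put
$$E[\mathcal B]=\bigcup_{a\in G,\ B\in\mathcal B}E(aB).$$
This subcomplex is $\Gamma$-invariant. The stabilizer of the coset $aB$ is
$$\Gamma_{aB}=\{(g,g'):g'\in N(B),\ a^{-1}ga\in Bg'\}\cong B\rtimes N(B).\tag{3}$$

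For an epimorphism $\varphi:G\to\mathbb F_\ell$, define $\bar\varphi\in H^1(\bar\Gamma;\mathbb F_\ell)$ by $\bar\varphi(g,g')=\varphi(g)-\varphi(g')$. Its kernel is the stabilizer of each coset of $\ker\varphi$. So $\bar\varphi$ vanishes on $E[\{\ker\varphi\}]$.

Below we use the equivariant map $(a_0,\dots,a_k;t)\mapsto\sum t_ia_i$ from $E$ to the simplicial complex of all finite subsets of $G$.

**Lemma 2.4.** *Let $\mathcal C$ be a $\Pi$-invariant set of cosets in $G$, closed under nonempty intersections. Suppose that the stabilizer in $\Pi$ of every chain $c_0\subsetneq\dots\subsetneq c_k$ in $\mathcal C$ has cohomological dimension less than $d-k$. Then every class in $H^d(\Pi;A)$ vanishes on $\bigcup_{c\in\mathcal C}E(c)$.*

*Proof.* Send each nonempty finite subset of a member of $\mathcal C$ to the smallest member containing it. After barycentric subdivision, this gives an equivariant map from $\bigcup E(c)$ to the order complex $|\mathcal C|$. The spectral sequence
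$$E_1^{k,j}=\prod_{\text{orbits of }k\text{-simplices }\sigma}H^j(\Pi_\sigma;A)\Rightarrow H_\Pi^{k+j}(|\mathcal C|;A)$$
is zero in total degree $d$. ∎

### Thom classes

Let $T$ be a Euclidean space, the hyperbolic plane, or a simplicial tree. Let $G$ act on $T$ isometrically with discrete orbits, with $Z$ acting trivially. A subgroup is *elliptic* if it fixes a point. Put $\mathrm{Ell}=E[\{\text{elliptic subgroups}\}]$.

Call a conjugation-invariant set $\mathcal B$ of subgroups *adapted* if

* distinct members of $\mathcal B$ have elliptic intersection, and
* the centralizer of each noncentral element is elliptic or lies in a member of $\mathcal B$.

Fix the following data.

1. Points $p,q\in T$ in **different $G$-orbits**. If $T$ is a tree, they are interior points of edges. Put $o=(p,q)$ and $e=2\dim T$.
2. A subgroup $\Gamma_0\le\Gamma$ that is the fundamental group of a closed aspherical $d$-manifold $W$, and a $\Gamma_0$-map $\tilde W\to T\times T$. This map must be a submersion over a neighbourhood of $o$, with contractible fibre $F$ over $o$.
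3. A prime $\ell$. If $\ell$ is odd, we require that $T$ is a manifold and that $\Gamma_0$ has the same orientation character on $\tilde W$ and on $T\times T$.

Unless stated otherwise, $\Gamma_0=\Gamma$, $W=M\times M$, and the map is the square of a $G$-map $\tilde M\to T$.

Let $\Lambda\le\Gamma_0$ be the stabilizer of $o$, and let $\bar\Lambda\le\Pi$ be the images of $\Lambda\le\Gamma_0$ in $\bar\Gamma$. Then $F/\Lambda$ is a closed aspherical submanifold of $W$ of codimension $e$. Let $\mathcal O$ be $\mathbb F_\ell$ twisted by the orientation character of $T\times T$, with no twist if $\ell=2$.

**Lemma 2.5.** *There is a homomorphism $\iota:H^j(\bar\Lambda;\mathbb F_\ell)\to H^{j+e}(\Pi;\mathcal O)$ with the following properties.*

*(a) The pullback of $\iota(w)$ to $W$ is the Gysin image, under $F/\Lambda\subset W$, of the pullback of $w$ to $\Lambda$.*

*(b) Every $\iota(w)$ vanishes on $\mathrm{Ell}$.*

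*(c) Let $\mathcal B$ be adapted. Suppose $w\in H^{d-e}(\bar\Lambda;\mathbb F_\ell)$ pulls back nontrivially to $\Lambda$, and restricts to zero on the stabilizer in $\bar\Lambda$ of every coset $aB$ with $B\in\mathcal B$. Then $\iota(w)$ vanishes on $\mathrm{Sing}_\Pi$ and is nonzero on $W$. Hence $\mathrm{TC}(M)\ge d$.*

*Proof.* Put $Y=T\times T$ and $Y^\circ=Y\setminus\Pi o$. For $\Sigma\le\Pi$, excision and the Thom isomorphism give
$$H^{j+e}_\Sigma(Y,Y^\circ;\mathcal O)\cong\prod_{\Sigma\gamma\bar\Lambda\in\Sigma\backslash\Pi/\bar\Lambda}H^j(\gamma^{-1}\Sigma\gamma\cap\bar\Lambda;\mathbb F_\ell).\tag{4}$$
Let $U\in H^{j+e}_\Pi(Y,Y^\circ;\mathcal O)$ correspond to $w$. The components of its restriction to $\Sigma$ are the restrictions of $w$. Define $\iota(w)$ to be the image of $U$ in $H^{j+e}_\Pi(Y;\mathcal O)=H^{j+e}(\Pi;\mathcal O)$. Part (a) is naturality of the Thom class.

(b) For $a\in G$, put $Y_a=\{(ay,y):y\in T\}$. Then $\gamma Y_a=Y_{\gamma a}$ for $\gamma\in\Gamma$. Also $Y_a\subset Y^\circ$, because $p\notin Gq$.

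For a nonempty finite set $\sigma\subset G$, put $Y_\sigma=\bigcap_{a\in\sigma}Y_a$. This is nonempty exactly when $\sigma$ lies in a coset of an elliptic subgroup. In that case it is homeomorphic to a convex subset of $T$, so it is contractible.

Let $K$ be the barycentric subdivision of the complex of these sets $\sigma$. By induction over the free cells, construct a $\Pi$-map $E\Pi\times K\to Y^\circ$ that sends $E\Pi\times[\sigma_0\subset\dots\subset\sigma_k]$ into $Y_{\sigma_0}$. Compose with $\mathrm{Ell}\to K$ and extend, using contractibility of $Y$. We obtain a $\Pi$-map
$$f:E\Pi\times(E,\mathrm{Ell})\to(Y,Y^\circ).$$
The class $f^*U\in H^*_\Pi(E,\mathrm{Ell};\mathcal O)$ lifts $\iota(w)$. This proves (b).

(c) If $c\neq c'$ are cosets of members of $\mathcal B$, then $E(c)\cap E(c')\subset\mathrm{Ell}$. By excision,
$$H^d_\Pi(\mathrm{Ell}\cup E[\mathcal B],\mathrm{Ell};\mathcal O)=\prod_{\text{orbits of }c}H^d_{\Pi_c}\big(E(c),E(c)\cap\mathrm{Ell};\mathcal O\big).$$
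The $c$-component of $f^*U$ is a pullback of the restriction of $U$ to $\Pi_c$. That restriction is zero by (4) and the hypothesis on $w$. Hence $\iota(w)$ vanishes on $\mathrm{Ell}\cup E[\mathcal B]$, which contains $\mathrm{Sing}_\Pi$ by (2).

Since $\mathcal O$ is the orientation system of $W$, the Gysin map is an isomorphism in top degree. So $\iota(w)$ is nonzero on $W$ by (a), and Lemma 2.2 applies. ∎

## 3. Proof of Theorem A

A closed flat manifold with holonomy of prime order $\ell$ is the mapping torus of a torus automorphism of order $\ell$ [Ch]. So $G=L\rtimes_A\langle t\rangle$, where $L=\mathbb Z^{n-1}$ and $A$ has order $\ell$. The group acts on $\tilde M=(L\otimes\mathbb R)\times\mathbb R$, with $L$ acting by translations and $t(v,s)=(Av,s+1)$.

Put $b=b_1(M)$, $\nu=1+A+\dots+A^{\ell-1}$ and $L_-=\ker\nu$. Then:

* $Z=L^A\times\langle t^\ell\rangle$ has rank $b$, and $L_-$ has rank $n-b$;
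* $(lt)^\ell=\nu(l)t^\ell$ for $l\in L$;
* $lt$ and $l't$ are conjugate exactly when $l-l'\in(1-A)L$;
* the torsion subgroup of $H_1(M)$ is $L_-/(1-A)L$.

Let $\varphi:G\to\mathbb F_\ell$ be the exponent of $t$ modulo $\ell$. Its kernel $L\times\langle t^\ell\rangle$ is the centralizer of each noncentral element of that kernel.

**Upper bounds.** The group $\Gamma/\Delta L^A$ is torsion-free, being an extension of $\mathbb Z^2$ by $(L\times L)/\Delta L^A$. It acts properly, hence freely, on the affine space $(\tilde M\times\tilde M)/\Delta(L^A\otimes\mathbb R)$. Lemma 2.1 gives $\mathrm{TC}(M)\le2n-b+1$.

Now suppose $\delta=0$. The group $\bar\Gamma$ acts properly on $(\tilde M\times\tilde M)/\Delta(Z\otimes\mathbb R)$, which has dimension $2n-b$. A stabilizer $D\le\Gamma$ contains $\Delta Z$ with finite index. So the two coordinates of any element of $D$ have the same $t$-exponent. If that exponent is divisible by $\ell$, the element lies in $\Delta Z$, because $Z$ is a direct summand of the free abelian group $\ker\varphi$.

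Thus either $D=\Delta Z$, or $D$ is generated by $\Delta Z$ and a pair $(lt,l't)$ with $\nu(l)=\nu(l')$. In the second case $l-l'\in L_-=(1-A)L$, so $lt$ and $l't$ are conjugate. Lemma 2.1 gives $\mathrm{TC}(M)\le 2n-b$.

**The lower bound $2n-b$.** Take $\Pi=G\times L_-$. By (2), $\mathrm{Sing}_\Pi\subset E[\{\ker\varphi\}]$, and the nonzero class $\bar\varphi|_\Pi$ vanishes there. Corollary 2.3 gives $\mathrm{TC}(M)\ge 2n-b$.

**The lower bound $2n-b+1$ when $\delta=1$.** Choose $l\in L_-\setminus(1-A)L$ and put $t'=lt$. Then $t'^\ell=t^\ell$, but $t'$ is not conjugate to $t$.

Let $G$ act on $T=(L/L^A)\otimes\mathbb R$, with an invariant Euclidean metric. Each element outside $\ker\varphi$ has a unique fixed point, so its centralizer is elliptic. Hence $\mathcal B=\{\ker\varphi\}$ is adapted.

Let $p,q$ be the fixed points of $t,t'$. The stabilizer $G_p=L^A\times\langle t\rangle$ is free abelian. If $q=ap$, then $a^{-1}t'a$ and $t$ are elements of $G_p$ with the same $\ell$-th power, so they are equal. This is impossible, so $p$ and $q$ lie in different orbits.

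Put $G_0=L_-\rtimes\langle t\rangle$ and $\Gamma_0=G\times G_0$. This is the fundamental group of a closed flat manifold $W$ of dimension $d=2n-b+1$. The projection $\tilde W\to T\times T$ is an equivariant affine surjection. For odd $\ell$, all the actions preserve orientation. We have
$$\Lambda=(L^A\times\langle t\rangle)\times\langle t'\rangle\cong\mathbb Z^{b+1},\qquad\bar\Lambda=\Lambda/\langle(t,t')^\ell\rangle.$$

Thus every homomorphism $\Lambda\to\mathbb F_\ell$ factors through $\bar\Lambda$. Extend $\bar\varphi|_\Lambda\neq0$ to a basis $\bar\varphi,y_1,\dots,y_b$ of these homomorphisms, and put
$$w=\bar\varphi\, y_1\cdots y_b\in H^{b+1}(\bar\Lambda;\mathbb F_\ell).$$
This class is nonzero on $\Lambda$ and zero on $\bar\Lambda\cap\ker\bar\varphi$. Lemma 2.5(c) gives $\mathrm{TC}(M)\geq 2n-b+1$.

**Connected sums.** For $K_n$ we have $A=-1$, $b=\delta=1$ and $G_0=G$. So $\iota(w)\in H^{2n}(\bar\Gamma;\mathbb F_2)$ vanishes on $\mathrm{Sing}_{\bar\Gamma}$ and pulls back to the top class of $K_n\times K_n$. The collapse map $K_n\#N\to K_n$ has degree one modulo 2. Lemma 2.2(b) gives $\mathrm{TC}(K_n\#N)=2n$. ∎

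## 4. Proof of Theorem B

Here $G$ is finitely generated, torsion-free and nilpotent, of Hirsch length $n$. Roots in $G$ are unique. Hence $\bar\Gamma$ is torsion-free nilpotent, of Hirsch length $d=2n-\operatorname{rank}Z$. For such groups, cohomological dimension equals Hirsch length. The upper bound is Grant's; it also follows from Lemma 2.1 applied to the real Malcev completion of $\bar\Gamma$.

Let $\mathcal C$ be the set of cosets of centralizers of subsets not contained in $Z$. By uniqueness of roots, a centralizer contains every root of each of its elements. So a proper inclusion of centralizers strictly increases Hirsch length.

In a chain $c_0\subsetneq\dots\subsetneq c_k$ in $\mathcal C$, the subgroup underlying $c_0$ therefore has Hirsch length at most $n-1-k$. By (3), the stabilizer of the chain in $\bar\Gamma$ has Hirsch length at most
$$(n-1-k)+n-\operatorname{rank}Z=d-k-1.$$
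By Lemma 2.4 and (2), for any $\Pi\le\bar\Gamma$, every class in $H^d(\Pi;\mathbb F_2)$ vanishes on $\mathrm{Sing}_\Pi$.

The group $\Gamma/\Delta(2Z)$ is residually finite, so some finite-index subgroup of it meets $\Delta Z/\Delta(2Z)$ trivially. Let $\Pi$ be the image of that subgroup in $\bar\Gamma$. Then $\tilde\Pi/\Delta(2Z)\cong\Pi\times Z/2Z$. So the restriction $H^*(\tilde\Pi;\mathbb F_2)\to H^*(\Delta Z;\mathbb F_2)$ is onto in degree one, and hence in all degrees. By the Leray–Hirsch theorem, $H^d(\Pi;\mathbb F_2)=\mathbb F_2$ injects into $H^d(\tilde\Pi;\mathbb F_2)$. Lemma 2.2 gives $\mathrm{TC}(M)\ge d$. ∎

## 5. Proof of Theorem C

We use geometrization and the standard description of the geometries [AFW, Sc]. One of the following holds.

* $M$ carries one of the geometries $\mathbb H^3$, Sol, $\mathbb H^2\times\mathbb R$, $\widetilde{SL}_2$, Nil, $\mathbb E^3$.
* The manifold $M$, or its orientation double cover if $M$ is non-orientable, has a nontrivial JSJ decomposition and is not finitely covered by a torus bundle.

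Hyperbolic manifolds have $Z=1$, and $\mathrm{TC}=6$ by [D2].

### 5.1. Nontrivial JSJ decomposition, and Sol

In the JSJ case, choose the tori invariant under the deck involution if there is one [MS]. Then $G$ acts on the dual tree $T$ without a global fixed point. After subdivision it acts without inversions. There is a $G$-map $\tilde M\to T$ that is a product over each open edge, with planes as fibres.

The action of the orientation-preserving subgroup is acylindrical, meaning that fixed sets of nontrivial elements have uniformly bounded diameter [WZ, §2]. Since $G$ is torsion-free, the same holds for $G$. If $c\ne1$ is elliptic, $C(c)$ fixes the centre of its fixed set. If $c$ is hyperbolic, $C(c)$ acts faithfully by translations on its axis, so it is cyclic.

In the Sol case, use the projection $\mathrm{Sol}\to T=\mathbb R$. The group $G$ acts on $T$ through $\mathbb Z$ or $D_\infty$, and it is virtually $\mathbb Z^2\rtimes\mathbb Z$ with Anosov monodromy. So an element that translates $T$ nontrivially commutes with no nontrivial element of the kernel of the action. Its centralizer is therefore cyclic. If $c\neq1$ is elliptic, then $c^2\neq1$ lies in the kernel. So $C(c)$ contains no element translating $T$ nontrivially, and is elliptic.

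In both cases $Z=1$, and the centralizers of hyperbolic elements form an adapted set $\mathcal B$ of infinite cyclic groups. Their normalizers are virtually cyclic, so by (3) the coset stabilizers have cohomological dimension 2.

Choose generic $p,q$ in different orbits. Then $F/\Lambda$ is a closed 4-manifold. Lemma 2.5(c), applied to its mod 2 top class, gives $\mathrm{TC}(M)=6$.

### 5.2. Notation for Seifert manifolds

The remaining manifolds are Seifert fibred. We treat the non-orientable flat ones in §5.5. For all the others we use the following structure.

There is a normal subgroup $\langle h\rangle\cong\mathbb Z$ such that $Q=G/\langle h\rangle$ is a cocompact discrete group of isometries of $T=\mathbb H^2$ or $\mathbb E^2$. There is also an equivariant fibration $\tilde M\to T$ with fibre $\mathbb R$. The subgroup $G^+=C(h)$ has index at most 2. It consists of the elements that preserve the direction of the fibres, and it commutes with the flow along them.

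Each point stabilizer $G_p$ is torsion-free and virtually cyclic, hence infinite cyclic. This gives:

> $(*)$ Two $k$-th roots of $h$ with a common fixed point in $T$ are equal.

If $M$ and the base are orientable, $(*)$ shows that conjugacy classes of $\ell$-th roots of $h$ correspond to exceptional fibres of multiplicity divisible by $\ell$. So the last sentence of Theorem C follows from the displayed formula.

### 5.3. Hyperbolic base

Let $\lambda$ range over the axes of hyperbolic elements of $Q$. By cocompactness, these include the mirrors of reflections. Let $B_\lambda\le G$ be the subgroup fixing both endpoints of $\lambda$, and put $\mathcal B=\{B_\lambda\}$.

The groups $B_\lambda$ and $N(B_\lambda)$ preserve $\lambda$ and have cohomological dimension 2. For $\lambda\ne\mu$ we have $B_\lambda\cap B_\mu=\langle h\rangle$. If $c$ has infinite order in $Q$, then $C(c)$ lies in some $B_\lambda$. Let $\mathcal C$ be the set of cosets of $\langle h\rangle$ and of the groups $B_\lambda$.

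**(i) If $h$ is not central, then $\mathrm{TC}=6$.** If $c\ne1$ has finite order in $Q$, a nontrivial power of $c$ lies in $\langle h\rangle$, so $C(c)\le G^+$. Thus $Z=1$ and $\mathrm{Sing}_\Gamma\subset E[\{G^+\}]\cup E[\mathcal B]$.

By (3), stabilizers of members of $\mathcal C$ have cohomological dimension 4. Stabilizers of two-term chains embed in $\langle h\rangle\rtimes N(B_\lambda)$, which has dimension 3. By Lemma 2.4, every class of degree 5 vanishes on $E[\mathcal B]$.

Let $\varphi:G\to\mathbb F_2$ have kernel $G^+$. Poincaré duality gives $y\in H^5(\Gamma;\mathbb F_2)$ with $\bar\varphi y\ne0$. This product vanishes on $\mathrm{Sing}_\Gamma$, and Lemma 2.2 applies.

In the rest of §5.3, $h$ is central, so $Z=\langle h\rangle$.

**(ii) $\mathrm{TC}\ge5$.** Choose a finite-index subgroup $H\supset Z$ that is the group of an oriented circle bundle, with even Euler number, over an orientable surface. Then $\Pi=(G\times H)/\Delta Z$ is an extension of the surface group $H/Z$ by $G$. Hence $H^5(\Pi;\mathbb F_2)\ne0$.

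Since the Euler number is even, some homomorphism $H\to\mathbb F_2$ is nonzero on $h$. By Leray–Hirsch, $H^5(\Pi;\mathbb F_2)$ injects into $H^5(G\times H;\mathbb F_2)$.

The stabilizer in $\Pi$ of $aB\in\mathcal C$ is an extension of $(N(B)\cap H)/Z$ by $B$, so it has cohomological dimension at most 3. By (2), $\mathrm{Sing}_\Pi\subset E[\mathcal B]$. Lemmas 2.4 and 2.2 give the claim.

**(iii) If (R) holds, then $\mathrm{TC}\le5$.** Divide $\tilde M\times\tilde M$ by the diagonal flow along the fibres. The quotient is a contractible 5-manifold with a smooth proper $\bar\Gamma$-action, so it is a $\bar\Gamma$-CW complex. A stabilizer in $\Gamma$ contains $\Delta Z$ with finite index. It is therefore infinite cyclic, generated by some $(g,g')$ with $g^k=g'^k=h$.

If $k$ is 1 or prime, $g$ and $g'$ are conjugate. Otherwise they act on $T$ as rotations of order $k$. For a prime $\ell\mid k$, their $(k/\ell)$-th powers are conjugate by (R), so their centres lie in one orbit. By $(*)$, $g$ and $g'$ are again conjugate. Lemma 2.1 applies.

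**(iv) If (R) fails, then $\mathrm{TC}=6$.** We first check that $\mathcal B$ is adapted. An element acting as a nontrivial rotation has elliptic centralizer. If $c$ acts as a reflection in $\lambda$, no element of $G$ reverses $\lambda$, since otherwise $Q$ would have a noncyclic point stabilizer. So $C(c)\le B_\lambda$.

Let $g_1,g_2$ be non-conjugate $\ell$-th roots of $h$, fixing points $p,q$. By $(*)$, these points lie in different orbits. The orientation requirement of Lemma 2.5 holds because $G$ preserves the direction of the fibres.

We have $\Lambda=G_p\times G_q\cong\mathbb Z^2$ and $\bar\Lambda=\Lambda/\langle(g_1,g_2)^\ell\rangle$. Choose a basis $x,y$ of $\mathrm{Hom}(\Lambda,\mathbb F_\ell)$ with $x(g_1,g_2)=0$. Put $w=xy\in H^2(\bar\Lambda;\mathbb F_\ell)$. This class is nonzero on $\Lambda$.

Let $\Sigma\le\Lambda$ be the stabilizer of a coset $aB_\lambda$. We show that $w$ restricts to zero on $\bar\Sigma=\Sigma/\Delta Z$.

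The only subgroup of order $\ell$ in $\bar\Lambda$ is generated by $(g_1,g_2)$. So if $(g_1,g_2)\notin\Sigma$, then $\bar\Sigma$ is abelian of rank at most one with no $\ell$-torsion. In that case $H^2(\bar\Sigma;\mathbb F_\ell)=0$.

Suppose $(g_1,g_2)\in\Sigma$. By (3), $a^{-1}g_1a$ and $g_2$ preserve $\lambda$ and have the same effect on its direction. If they preserved the direction, they would fix $\lambda$ pointwise and be equal by $(*)$. So both reverse it, and $\ell=2$.

A finite cyclic group of isometries preserving a line has order at most 2. Thus the stabilizer of $\lambda$ in $G_q$ is $\langle g_2\rangle$, and that of $a\lambda$ in $G_p$ is $\langle g_1\rangle$. By (3) again,
$$\Sigma\subset\{(g_1^i,g_2^j):i\equiv j \bmod 2\}\subset\ker x.$$
So $w$ restricts to zero on $\bar\Sigma$. Lemma 2.5(c) gives $\mathrm{TC}=6$.

### 5.4. Nil manifolds and orientable flat manifolds

These manifolds are all orientable, so $G^+$ is the subgroup preserving the orientation of $T=\mathbb E^2$. Point stabilizers lie in $G^+$, so $Q$ contains no reflection. The classification of plane crystallographic groups leaves four cases.

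**(i) $Q=\mathbb Z^2$.** Then $M$ is $T^3$ or a Heisenberg nilmanifold. Theorem B gives $\mathrm{TC}=3$ or $5$ respectively. In the second case $Z=\langle h\rangle$ and $h$ has no proper roots, so (R) holds.

**(ii) The base is a sphere with cone orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.** Here $Z=\langle h\rangle$ and (R) fails. Let $\rho:G\to\mathbb Z/k$ be the rotational part, where $k$ is the largest cone order. The set $\{\ker\rho\}$ is adapted.

Choose a cone point $p$ of order $k$, and a cone point $q$ in another orbit whose order shares a prime factor $\ell$ with $k$. Put $\varphi=\rho \bmod\ell$. The element $(h,h)$ is an $\ell$-th power in $\Lambda\cong\mathbb Z^2$, and $\bar\varphi|_\Lambda\ne0$. Complete $\bar\varphi$ to a basis $\bar\varphi,y$ of $\mathrm{Hom}(\bar\Lambda,\mathbb F_\ell)=\mathrm{Hom}(\Lambda,\mathbb F_\ell)$. Lemma 2.5(c) with $w=\bar\varphi y$ gives $\mathrm{TC}=6$.

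**(iii) The base is the Klein bottle.** The orientable flat manifold with this base also fibres as in (ii), so assume $M$ is a Nil manifold. All glide axes are parallel. Let $T'=\mathbb R$ be the quotient of $\mathbb E^2$ by their direction. The group $G$ acts on $T'$ through $D_\infty$.

Suppose $c\ne1$ and $C(c)\not\le G^+$. Then $c\notin\langle h\rangle$. So $c^2$ acts on $\mathbb E^2$ as a nonzero translation commuting with a glide reflection, and this translation is parallel to the glide axes. In the Heisenberg lattice $G^+$, every element commuting with $c^2$ translates in the same direction. Hence $C(c)$ acts on $T'$ through a group of order at most 2. It follows that $Z=1$ and that $\{G^+\}$ is adapted for the action on $T'$.

Let $p,q\in T'$ be reflection points in different orbits, and let $\varphi:G\to\mathbb F_2$ have kernel $G^+$. Then $\bar\varphi|_\Lambda\ne0$. Poincaré duality on $F/\Lambda$ gives a nonzero class $w=\bar\varphi y\in H^4(\Lambda;\mathbb F_2)$. Lemma 2.5(c) gives $\mathrm{TC}=6$.

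**(iv) The base is $\mathbb{RP}^2$ with two cone points of order 2.** The linear part is an epimorphism $\rho:G\to V=(\mathbb Z/2)^2$.

For $c\ne1$ we have $\rho(C(c))\ne V$. Indeed, either some power of $c$ acts as a nonzero translation, whose vector is fixed by $\rho(C(c))$, or $C(c)\le G^+$. Thus $Z=1$, and $\rho$ induces a map from $\mathrm{Sing}_\Gamma$ to the complete graph $K$ on $V$. This map is equivariant with respect to $\psi(g,g')=\rho(g)\rho(g')^{-1}$. The Borel construction $EV\times_VK$ is homotopy equivalent to a wedge of three copies of $B(\mathbb Z/2)$.

Let $J$ be the quotient of $\mathbb Z[V]$ by the norm element. Then $J^V=0$ and $H^2(V;J)=H^3(V;\mathbb Z)=\mathbb Z/2$. For a subgroup $C$ of order 2, $H^2(C;J)=H^3(C;\mathbb Z)=0$. So the generator $\kappa\in H^2(V;J)$ vanishes on $K$, and $\psi^*\kappa$ vanishes on $\mathrm{Sing}_\Gamma$.

Suppose $\psi^*\kappa=0$. Then $\psi$ lifts to a homomorphism $\tilde\psi$ into the extension of $V$ by $J$ with class $\kappa$. The group $\tilde\psi(G\times1)\cap J$ commutes with $\tilde\psi(1\times G)$, which maps onto $V$. So it lies in $J^V=0$. Then $\tilde\psi(G\times1)$ splits the extension, a contradiction. Hence $\psi^*\kappa\neq0$, and Corollary 2.3 gives $\mathrm{TC}=6$.

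### 5.5. Non-orientable flat manifolds

The manifolds $B_1$ and $B_2$ have holonomy $\mathbb Z/2$, with $H_1(B_1)=\mathbb Z^2\oplus\mathbb Z/2$ and $H_1(B_2)=\mathbb Z^2$. Theorem A gives $\mathrm{TC}(B_1)=5$ and $\mathrm{TC}(B_2)=4$.

The groups of $B_3$ and $B_4$ act on $\mathbb R^3$, with coordinates $(s,x,y)$. They are generated by the unit translations $h,\alpha,\beta$ in these three coordinates and by
$$r(s,x,y)=(s+\tfrac12,-x,-y),\qquad a(s,x,y)=(s,\ x+\tfrac12,\ -y+\tfrac\epsilon2).$$
Here $\epsilon=0$ for $B_3$ and $\epsilon=1$ for $B_4$. We have $r^2=h$, $a^2=\alpha$ and $Z=\langle h\rangle$.

Let $T$ be the $(x,y)$-plane. Let $\varphi_1,\varphi_2:G\to\mathbb F_2$ record reversal of $x$ and of $y$.

Suppose $c\notin Z$ and $C(c)$ lies in neither $\ker\varphi_i$. Then $C(c)$ contains an element acting on $T$ as a half-turn about some point $p$. So $c\in G_p$. Since $G_p/Z$ has order 2, $c$ acts as the same half-turn, and $C(c)$ is elliptic. Therefore
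$$\mathrm{Sing}_{\bar\Gamma}\subset\mathrm{Ell}\cup E[\{\ker\varphi_1\}]\cup E[\{\ker\varphi_2\}].$$

**The manifold $B_3$.** Take $p=(0,0)$ and $q=(\frac14,0)$. Their stabilizers are generated by $r$ and $ar$, which act as a half-turn and a reflection. So $p,q$ lie in different orbits. Also (R) fails, since $r^2=(ar)^2=h$.

By Lemma 2.5(b), the class $\iota(1)\bar\varphi_1\bar\varphi_2\in H^6(\bar\Gamma;\mathbb F_2)$ vanishes on $\mathrm{Sing}_{\bar\Gamma}$. The pair $(\varphi_1,\varphi_2)$ takes the values $(1,1)$ on $r$ and $(1,0)$ on $ar$. Hence $\bar\varphi_1\bar\varphi_2\ne0$ on $\Lambda=\langle r\rangle\times\langle ar\rangle$. By Lemma 2.5(a) and the projection formula, our class is nonzero on $M\times M$. So $\mathrm{TC}(B_3)=6$.

**The lower bound for $B_4$.** Take $\Pi=G\times\langle\alpha,\beta\rangle$. The centralizer of a nontrivial element of $\langle\alpha,\beta\rangle$ lies in some $\ker\varphi_i$. So $(\varphi_1,\varphi_2)$ maps $\mathrm{Sing}_\Pi$ equivariantly to the 4-cycle with vertex set $V=\mathbb F_2^2$ whose edges change one coordinate.

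The Borel construction of this cycle is $BD_\infty$, where $D_\infty=\mathbb Z/2*\mathbb Z/2\to V$ sends the two generators to the basis vectors. So the class $\kappa$ of the extension $1\to\mathbb Z\to D_\infty\to V\to1$ vanishes on the cycle.

A lift $G\to D_\infty$ of $(\varphi_1,\varphi_2)$ would send $a$ to a reflection and $r$ to a nonzero translation. This is impossible, because $r^2$ commutes with $a$. Thus $\kappa$ pulls back nontrivially to $\Pi$, and Corollary 2.3 gives $\mathrm{TC}(B_4)\ge5$.

It remains to prove the upper bound for $B_4$.

## 6. The inequality $\mathrm{TC}(B_4)\le5$

Condition (R) fails for $M=B_4$, but we show that the two resulting contributions to the top obstruction cancel. Let $\omega$ be the orientation character of $M\times M$, which descends to $\bar\Gamma$. Put $\Gamma^+=\ker\omega$.

**Step 1: the obstruction.** As in [CF, CV2], we evaluate the top obstruction on the fundamental class. An equivariant map $E\bar\Gamma\to E$ induces
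$$\theta:H_6(\bar\Gamma;\mathbb Z^\omega)\to H_6(\mathbb Z^\omega\otimes_\Gamma C_*(E)).$$
Let $\mu\in H_6(\bar\Gamma;\mathbb Z^\omega)$ be the image of $[M\times M]$. We claim that $\theta(\mu)=0$ implies $\mathrm{TC}(M)\le5$.

Choose a cellular $\Gamma$-map $f:\tilde M\times\tilde M\to E$. The space $E^{(5)}$ is 4-connected, and $\pi_5(E^{(5)})\cong A:=C_6(E)/\partial C_7(E)$. The only obstruction to the existence of a $\Gamma$-map into $E^{(5)}$ lies in $H^6(M\times M;A)$. It is represented by the cochain $\sigma\mapsto f_\#\sigma$.

Poincaré duality identifies this group with $\mathbb Z^\omega\otimes_\Gamma A$, and identifies the obstruction with the class of $f_\#[M\times M]$. That class is zero if $\theta(\mu)=0$. The claim follows from (1).

**Step 2: the group $H_6(\bar\Gamma;\mathbb Z^\omega)$.** The points of $T$ with stabilizer larger than $Z$ are those of $(\frac12\mathbb Z)^2$. They form two orbits, represented by $(0,0)$ and $(\frac12,0)$. The stabilizers of these points are generated by $r_1=r$ and $r_2=\alpha r$, and $r_1^2=r_2^2=h$.

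Divide $\mathbb R^3\times\mathbb R^3$ by diagonal translation in $s$. The group $\bar\Gamma$ acts properly on the quotient $\mathbb R^5$. The points with nontrivial stabilizer form disjoint lines, one for each ordered pair of points of $(\frac12\mathbb Z)^2$. There are four orbits of lines, with stabilizers
$$\bar\Lambda_{ij}=(\langle r_i\rangle\times\langle r_j\rangle)/\Delta Z\cong\mathbb Z\times\mathbb Z/2\qquad(i,j\in\{1,2\}).$$
The two factors are generated by $(r_i,1)$ and $(r_i,r_j)$, and $\omega$ is trivial on both.

The cells outside these lines are free and have dimension at most 5. Therefore
$$H_6(\bar\Gamma;\mathbb Z^\omega)=\bigoplus_{i,j}H_6(\bar\Lambda_{ij};\mathbb Z)=\bigoplus_{i,j}(\mathbb Z/2)\,e_{ij}.$$

Interchanging the factors of $\Gamma$ preserves $\mu$ up to sign and exchanges $e_{12}$ with $e_{21}$. So these two generators have the same coefficient in $\mu$.

The group $\bar\Lambda_{ii}$ acts on the contractible subcomplex $E(\langle r_i\rangle)$ through a free action of its quotient $\mathbb Z$. On this summand $\theta$ therefore factors through $H_6(\mathbb Z;\mathbb Z)=0$. It now suffices to prove $\theta(e_{12})=\theta(e_{21})$.

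**Step 3: cancellation.** We use the following relations: $r$ inverts $\alpha$ and $\beta$, and
$$a^2=\alpha,\qquad a\beta a^{-1}=\beta^{-1},\qquad ra^{\pm1}r^{-1}=\beta^{-1}a^{\mp1}.$$
Define two-element subsets of $G$, for all $j\in\mathbb Z$, by
$$X_0=\{1,\alpha^{-1}\},\qquad X_1=\{a^{-1},\beta^{-1}a^{-1}\},\qquad X_{j+2}=r_1X_j,$$
$$X'_0=\{1,\alpha\},\qquad X'_1=\{a,\beta^{-1}a\},\qquad X'_{j+2}=r_2X'_j.$$
Then $X_2=X_2'=\{r,\alpha r\}$. The element $P=(r_1,r_2)$ swaps the two elements of each $X_j$, and $P'=(r_2,r_1)$ swaps those of each $X'_j$.

The sets $X_j$ are pairwise disjoint, because their elements shift $s$ by $\frac12\lfloor j/2\rfloor$ and have orientation sign $(-1)^j$. The same holds for the $X'_j$. Hence the complexes
$$S=\bigcup_jE(X_j\cup X_{j+1}),\qquad S'=\bigcup_jE(X'_j\cup X'_{j+1})$$
are contractible. They carry free actions of $\bar\Lambda_{12}$ and $\bar\Lambda_{21}$ respectively.

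The classifying space $S/\bar\Lambda_{12}$ consists of the two pieces $E(X_0\cup X_1)/P$ and $E(X_1\cup X_2)/P$. They are glued along $E(X_1)/P$ and along $E(X_0)/P\cong E(X_2)/P$. The space $S'/\bar\Lambda_{21}$ has the analogous description.

Consider the elements $\gamma_0=(\alpha,1)$ and $\gamma_1=(a,r^{-1}ar)$ of $\Gamma^+$.

* The element $\gamma_0$ maps $X_0$ to $X_0'$ and $X_1$ to $X_1'$.
* The element $\gamma_1$ acts by $c\mapsto ac\beta^{-1}a$. It sends $a^{-1}$ to $\beta^{-1}a$, sends $\beta^{-1}a^{-1}$ to $a$, and fixes $r$ and $\alpha r$. So it maps $X_1$ to $X_1'$ and $X_2$ to $X_2'$.

Thus, for $j=0,1$, the element $\gamma_j$ induces an isomorphism
$$E(X_j\cup X_{j+1})/P\to E(X'_j\cup X'_{j+1})/P'$$
that commutes with the maps to $E/\Gamma^+$. The two bijections $X_i\to X'_i$ differ by the swap, so they induce the same map $E(X_i)/P\to E(X'_i)/P'$. Our two isomorphisms therefore respect both gluings. Together they give a homeomorphism
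$$S/\bar\Lambda_{12}\cong S'/\bar\Lambda_{21}$$
over $E/\Gamma^+$.

It follows that $e_{12}$ and $e_{21}$ have the same image in $H_6(E/\Gamma^+;\mathbb Z)$. On these two summands $\theta$ factors through that group. So $\theta(e_{12})=\theta(e_{21})$, and $\theta(\mu)=0$. This proves $\mathrm{TC}(B_4)=5$ and completes the proof of Theorem C. ∎
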